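\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tcw}{\mathbf{tcw}}
\newcommand{\stcw}{\mathbf{stcw}}
\newcommand{\tpw}{\mathbf{tpw}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\eq}{\mathsf{eq}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\MSO}{\mathrm{MSO}_2}
\newcommand{\problem}[1]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1}}\end{center}}

\title{The Logic of Tree-Cut Width}
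\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The theorems of Courcelle and Seese show that monadic second-order logic is
algorithmically well behaved exactly on graph classes of bounded treewidth. We
prove the corresponding pair of theorems for \emph{tree-cut width}, the
counterpart of treewidth in the theory of immersions. The logic in question
extends monadic second-order logic by Presburger constraints on degrees and
capacities and by a quantifier over edge liftings. On graphs of bounded
tree-cut width, each of its sentences can be evaluated in linear time, its
weighted optimization problems can be solved in time $O(n\log n)$, and
satisfiability is decidable. On every class of unbounded tree-cut width
satisfiability is undecidable. If such a class is closed under topological
minors, then some fixed sentence cannot be evaluated on it in polynomial time
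unless $\mathsf{E}=\mathsf{NE}$. The same proof shows that the exact boundary
moves to tree-partition-width when liftings are dropped, and to slim tree-cut
width when they are replaced by arbitrary vertex splittings.
\end{abstract}

\section{Introduction}

Treewidth is characterized in two ways. The first is structural: by the grid
theorem of Robertson and Seymour~\cite{RS86}, a class has bounded treewidth if
and only if it excludes a grid as a minor. The second is logical.
Courcelle~\cite{Cou90} proved that on graphs of bounded treewidth, monadic
second-order logic with edge-set quantifiers ($\MSO$) can be evaluated in
linear time and has a decidable satisfiability problem; see~\cite{ALS91} for
optimization. Seese~\cite{See91} proved that satisfiability is undecidable on
every class of unbounded treewidth, and Makowsky and Mari\~no~\cite{MM03}
proved that evaluation is intractable on every such class that is closed under
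topological minors. Wollan~\cite{Wol15} found the analogue of the structural
characterization for immersions: a class has bounded \emph{tree-cut width} if
and only if it excludes a wall as an immersion.

The algorithmic study of tree-cut width was begun by Ganian, Kim and
Szeider~\cite{GKS22}. Bounded tree-cut width is a stronger requirement than
bounded treewidth, and they asked which further problems it makes
fixed-parameter tractable (FPT). They gave FPT algorithms for
\textsc{Capacitated Vertex Cover}, \textsc{Capacitated Dominating Set} and
\textsc{Imbalance}, all of which are W[1]-hard for
treewidth~\cite{DLSV08,Jac26}, and they showed that \textsc{List Coloring},
\textsc{Precoloring Extension} and \textsc{Boolean CSP} remain W[1]-hard. Later
work extended both lists~\cite{GKO21,GO21} and examined two neighboring
parameters, the more general \emph{tree-partition-width}~\cite{BCW22,BGJ24} and
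the more restrictive \emph{slim tree-cut width}~\cite{GK22}. These results
treat one problem at a time. To our knowledge, no logical characterization was
known for any of the three parameters.

We give one for each of them. The logic AMSO adds \emph{local arithmetic} to
$\MSO$: a formula may impose any Presburger condition on the degrees of a
vertex in quantified edge sets and on integers, such as capacities, stored at
that vertex. The logic LMSO also has a quantifier over \emph{liftings} of pairs
of edges, the operation that defines immersions. In SMSO this quantifier may
\emph{split} a vertex in any way. All these features may be negated and nested
freely. For each of the last three rows of Table~\ref{tab:overview} we prove
the following.
\begin{enumerate}
\item Every sentence $\varphi$ of the logic can be evaluated in time
$f(|\varphi|+k)\cdot n$ on $n$-vertex graphs of width $k$, and every weighted
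optimization problem of the logic can be solved in time
$f(|\varphi|+k)\cdot n\log n$. No decomposition has to be supplied
(Theorem~\ref{thm:alg}).
\item A graph class has bounded width if and only if it is contained in a class
on which satisfiability is decidable (Theorems~\ref{thm:dec}
and~\ref{thm:undec}).
\item Suppose that $\mathsf{E}\neq\mathsf{NE}$. A class closed under
topological minors has bounded width if and only if every sentence can be
evaluated in polynomial time on its labeled members. For AMSO, and for LMSO on
immersion-closed classes, it is enough to suppose $\mathsf{P}\ne\mathsf{NP}$
(Theorems~\ref{thm:alg} and~\ref{thm:hard}).
\end{enumerate}

\begin{table}[htb]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
\emph{Logic} & \emph{Added to $\MSO$} & \emph{Exact boundary} & \\
\midrule
$\MSO$ & nothing & treewidth & \cite{Cou90,See91,MM03}\\
AMSO & local arithmetic & tree-partition-width & this paper\\
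LMSO & local arithmetic, liftings & tree-cut width & this paper\\
SMSO & local arithmetic, splittings & slim tree-cut width & this paper\\
\bottomrule
\end{tabular}
\caption{Four logics and the width parameters that they characterize.}
\label{tab:overview}
\end{table}

The three tractable problems of~\cite{GKS22} have short definitions in AMSO, so
they are FPT even for tree-partition-width. Liftings add, for instance, all
problems of packing or decomposing a graph into edge-disjoint paths and cycles
that have a given $\MSO$ property (Subsection~\ref{sub:apps}).

The closest earlier results concern local arithmetic. Seidl, Schwentick and
Muscholl~\cite{SSM03} proved decidability and linear-time evaluation for
monadic second-order logic with Presburger constraints on unordered
\emph{trees}, and our treatment of AMSO sentences adapts their idea.
Szeider~\cite{Sze11} showed that degree constraints on the \emph{free}
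variables of an $\MSO$ formula can be handled in polynomial time for fixed
treewidth, and that they lead to W[1]-hard problems. Interval constraints of
this kind are FPT for neighborhood diversity (with vertex-set
quantifiers)~\cite{KKMT19} and for vertex integrity~\cite{GOt24}. Those two
papers also allow global cardinality constraints, which we do not.

The proof is organized as follows. Section~\ref{sec:part} reduces the three
parameters to one kind of decomposition, in which every node has boundedly many
children attached by more than $r$ edges; here $r$ is $\infty$, $2$ or $1$.
This division into few complex and many simple children comes
from~\cite{GKS22}. Section~\ref{sec:alg} shows that the logical type at a node
is a Presburger-definable function of the numbers of simple children of each
type. The main obstacle is the lifting quantifier, which can string arbitrarily
many children together in an arbitrary order. One lifting joins two parts with
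at most $r$ attachments each into a part with at most $2r-2$ attachments, and
$2r-2\le r$ holds precisely up to $r=2$, the threshold in Wollan's definition.
For $r=2$ the joins therefore form a finite rewriting system, which we control
with Parikh's theorem. Section~\ref{sec:hard} shows that each logic defines
arbitrarily large grids as soon as its parameter is unbounded.

\section{Preliminaries}

\subsection{Basic Notation}
We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,\dots\}$. Graphs are finite and
simple unless stated otherwise. A graph $H$ is a \emph{topological minor} of
$G$ if some subgraph of $G$ is a subdivision of $H$. It is \emph{immersed} in
$G$ if its vertices can be mapped to distinct vertices of $G$, and its edges to
edge-disjoint paths between the images of their ends.

A \emph{dart} of $G=(V,E)$ is a pair $(v,e)$ in which $v$ is an end of the edge
$e$; it lies \emph{at} $v$. The set of darts is $D$. We identify an edge with
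its two darts, which are \emph{mates} of each other. A \emph{network} is a
graph together with finitely many \emph{labels}, which are subsets of
$V\cup D$, and finitely many \emph{data} functions $V\to\Z$. We write $c(v)$
for the tuple of data at $v$.

Integers are given in binary, and an arithmetic operation counts as one step.
For fixed parameters, every number that we compute has $O(\ell+\log n)$ bits,
where $\ell$ is the length of the longest input number. The classes
$\mathsf{E}$ and $\mathsf{NE}$ are deterministic and nondeterministic time
$2^{O(n)}$. If they differ, then $\mathsf{NP}\setminus\mathsf{P}$ contains a
subset of $\{1\}^*$~\cite{Boo74}.

\subsection{Presburger Arithmetic}
A \emph{Presburger formula} is a first-order formula over $(\Z,+,<,0,1)$. Each
can be transformed effectively into a Boolean combination of linear
inequalities and linear congruences with constant moduli~\cite{Pre29}. Hence
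Presburger sentences are decidable, and a fixed formula can be evaluated in a
constant number of steps. By Parikh's theorem~\cite{Par66}, from a context-free
grammar one can compute a Presburger formula that defines the letter-count
vectors of the words it generates.

A \emph{merging rule} over a finite alphabet $\Sigma$ has the form
$\sigma\to\rho$ or $\sigma+\sigma'\to\rho$. It acts on a multiset
$z\in\N^\Sigma$ by replacing its left side with its right side. The following
consequence of Parikh's theorem is well known; see~\cite{Esp97}.

\begin{lemma}\label{lem:parikh}
From a finite set of merging rules one can compute a Presburger formula that
defines the reachability relation $z\to^* z'$.
\end{lemma}

\begin{proof}
Take terminals $\rho,\bar\rho$ and a nonterminal $A_\rho$ for each
$\rho\in\Sigma$, and a start symbol $S$. The productions are
$S\to\varepsilon$, all $S\to S\bar\rho A_\rho$, all $A_\rho\to\rho$, and
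$A_\rho\to A_\sigma$ or $A_\rho\to A_\sigma A_{\sigma'}$ for each rule. The
words derived from $A_\rho$ represent the multisets that can be rewritten to
the single symbol $\rho$. Now $z\to^*z'$ holds if and only if $z$ can be
divided into parts, one for each element of the multiset $z'$, so that each
part can be rewritten to its element. This says that some word derived from $S$
has $z$ as its unbarred and $z'$ as its barred letter counts.
\end{proof}

\subsection{Tree-Cut Width}
A \emph{tree-cut decomposition} of $G$ consists of a rooted tree $T$ and
disjoint, possibly empty \emph{bags} $X_t$, $t\in V(T)$, whose union is $V$.
Let $Y_t$ be the union of the bags in the subtree rooted at $t$. The
\emph{adhesion} of $t$ is the number of edges with exactly one end in $Y_t$.
The \emph{torso} at $t$ is the multigraph obtained from $G$ by replacing, for
each component of $T-t$, the union of its bags by a single vertex; edges inside
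such a union are discarded.

Let $r\in\{1,2\}$. As long as the torso has a vertex outside $X_t$ of degree at
most $r$, delete it, joining its neighbors if its degree was two. The number of
remaining vertices is the \emph{$r$-torso-size} of $t$. Let $\w_r(G)$ be the
least $k$ for which some tree-cut decomposition has all adhesions and all
$r$-torso-sizes at most $k$. Then $\w_2$ is the \emph{tree-cut width}
$\tcw$~\cite{Wol15}, and $\w_1$ is the \emph{slim tree-cut width}
$\stcw$~\cite{GK22}.

\subsection{Relations to Other Width Parameters}
A \emph{tree-partition} is a tree-cut decomposition in which the ends of each
edge lie in the same bag or in adjacent bags. Its \emph{width} is the largest
size of a bag, and the \emph{tree-partition-width} $\tpw(G)$ is the least width
of a tree-partition. We put $\w_\infty=\tpw$.

We need the following graphs, each said to have \emph{order} $n$.
\begin{itemize}
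\item The \emph{wall} is the $n\times n$ grid in which the edge from $(i,j)$ to
$(i+1,j)$ is kept only when $i+j$ is even. It is bipartite and has maximum
degree at most three. The wall of order $2n$ has the $n\times n$ grid as a
minor.
\item The \emph{fan} is an $n$-vertex path together with an apex adjacent to
all its vertices.
\item The \emph{thick star} and the \emph{thick path} arise from the star and
the path with $n$ edges by replacing each edge with $n$ paths of length two.
\item For $r\in\{1,2\}$, an \emph{$r$-bundle} has vertices $x_0,\dots,x_r$, not
necessarily distinct, and $n$ further vertices called \emph{centers}. For each
$i$, each center is joined to $x_i$ by its $i$-th \emph{leg}. This is an edge
if $x_i\notin\{x_0,\dots,x_{i-1}\}$, and a path of length two through a new
vertex otherwise. The equalities among $x_0,\dots,x_r$ form the \emph{shape} of
the bundle. If there are none, the bundle is $K_{r+1,n}$.
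\end{itemize}
The \emph{obstruction families for $r$} are the walls, the fans, the thick
stars, the thick paths and, if $r\neq\infty$, the $r$-bundles of each fixed
shape. Within a family, each member contains those of smaller order. We use
these known results.

\begin{proposition}\label{prop:known}\mbox{}
\begin{enumerate}
\item[(a)] $\tcw(G)\le\stcw(G)$~\cite{GK22}, and $\tpw(G)$ is bounded by a
polynomial in $\tcw(G)$~\cite{BGJ24}.
\item[(b)] In time $2^{O(k\log k)}n$ one can find a tree-partition of width
$O(k^5)$ or conclude that $\tpw(G)>k$~\cite{BGJ24}.
\item[(c)] For each $n$, every graph of sufficiently large tree-partition-width
has the wall, the fan, the thick star or the thick path of order $n$ as a
topological minor~\cite{DO96}.
\item[(d)] If $k\ge3$ and the wall of order $2k^2$ is immersed in $G$, then
$\tcw(G)\ge k$. Each wall is immersed in every graph of sufficiently large
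tree-cut width~\cite{Wol15}.
\item[(e)] If $k\ge 2$ and a $1$-bundle of order $2k^2$ is a topological minor
of $G$, then $\stcw(G)\ge k$~\cite{GK22}.
\end{enumerate}
\end{proposition}

\subsection{Three Logics}
Fix $r\in\{1,2,\infty\}$. A \emph{tie} is a non-empty set of darts at a common
vertex. For $r=1$ every tie is \emph{admissible}, for $r=2$ the ties of size
two are, and for $r=\infty$ none is. A \emph{tie system} $M$ is a family of
disjoint admissible ties, and a dart is \emph{free} if it lies in none of them.
A tie should be thought of as pulled off its vertex. Accordingly, the
\emph{split graph} $G^M$ has vertex set $V\cup M$ and arises from $G$ by moving
each tied dart to its tie. For $r=2$ this is edge lifting, with the lifted
edges kept in subdivided form.

Formulas are interpreted in a network together with a tie system. Variables
range over subsets of $V\cup D$, and a \emph{term} is a variable, a label or
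$\emptyset$. We write $\#_v(Y)$ for the number of \emph{free} darts at $v$ that
belong to $Y$.

\begin{definition}
The logic $\cL_r$ has the following atomic formulas, where capital letters
stand for terms:
\begin{itemize}
\item $X\not\subseteq Y$ and $X\cap Y\neq\emptyset$;
\item $\mathsf{inc}(X,Y)$: some dart in $X$ lies at a vertex in $Y$;
\item $\mathsf{edge}(X,Y)$ and $\mathsf{tie}(X,Y)$: some edge, respectively
some tie of the system, meets both $X$ and $Y$;
\item $\alpha[X;Y_1,\dots,Y_j]$, for a Presburger formula $\alpha$: some vertex
$v\in X$ satisfies $\alpha(c(v),\#_v(Y_1),\dots,\#_v(Y_j))$.
\end{itemize}
Formulas are built with Boolean connectives, quantifiers $\exists X$ and an
operator $\Diamond$. The formula $\Diamond\varphi$ holds with the tie system
$M$ if $\varphi$ holds with some tie system $M'\supseteq M$. A network
satisfies a formula if it does so with $M=\emptyset$. We put
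$\mathrm{AMSO}=\cL_\infty$, $\mathrm{LMSO}=\cL_2$ and $\mathrm{SMSO}=\cL_1$.
\end{definition}

Single elements are represented by singletons, and a trivially true $\alpha$
tells vertices from darts. So all three logics contain $\MSO$. The predicate
$\mathsf{inc}$ always refers to $G$, whatever has been tied. In AMSO the
operator $\Diamond$ has no effect. Each of AMSO, LMSO, SMSO is at least as
expressive as the one before, since a formula can record which darts are free
and require the new ties to have size two. A sentence is \emph{satisfiable on}
a graph class $\cC$ if it holds in some network whose graph belongs to $\cC$.

\section{Connected Tree-Partitions}\label{sec:part}

A non-root node of a tree-partition is \emph{thin} if its adhesion is at most
$r$, and \emph{bold} otherwise; for $r=2$ this is the terminology
of~\cite{GKS22}. A \emph{$(k,r)$-partition} is a tree-partition of width at
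most $k$ in which every node has at most $k$ bold children. All its adhesions
are at most $k^2$. In this section we show that such partitions exist, and can
be found in linear time, exactly when $\w_r$ is bounded.

Call a tree-partition \emph{connected} if $G[Y_t]$ is connected for every
non-root node $t$.

\begin{lemma}\label{lem:conn}
A tree-partition of width $k$ with tree $T$ can be turned, in time
$k^{O(1)}|V(T)|$, into a connected tree-partition of width at most $k$ with at
most $|V|+1$ nodes.
\end{lemma}

\begin{proof}
Take a new root with an empty bag. For each old node $t$ and each component $C$
of $G[Y_t]$ that meets $X_t$, take a node $(t,C)$ with bag $C\cap X_t$. If $t$
has a parent $p$ and $C$ has a neighbor in $X_p$, then the parent of $(t,C)$ is
$(p,C')$, where $C'$ is the component of $G[Y_p]$ containing $C$. Otherwise $C$
is a component of $G$, and the parent is the new root. This is a
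tree-partition, and all bags but one are non-empty.

The set $C\setminus X_t$ is a union of components of the graphs $G[Y_{t'}]$,
for children $t'$ of $t$. Each of them has a neighbor in $C\cap X_t$ and hence
meets $X_{t'}$. By induction, the bags in the subtree at $(t,C)$ have union
$C$, so the partition is connected. The sets $C\cap X_t$ are found from the
leaves upward, using only the corresponding sets at the children of $t$ and the
edges incident with $X_t$.
\end{proof}

\begin{lemma}\label{lem:bundle}
Let $r\in\{1,2\}$. If a node $t$ of a connected tree-partition of width $k$ has
at least $nk^{r+1}$ bold children, then $G$ has an $r$-bundle of order $n$ as a
topological minor.
\end{lemma}

\begin{proof}
For a bold child $t'$, choose $r+1$ edges from $Y_{t'}$ to $X_t$ and a spanning
tree of $G[Y_{t'}]$. Since $r+1\le3$, the tree has a vertex $u$ whose paths to
the $r+1$ ends of these edges meet only in $u$; some of the paths may be
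trivial. Adding the chosen edges gives $r+1$ distinct paths from $u$ to $X_t$
which share only $u$ and possibly their last vertices. List them by
nondecreasing length. As $G$ is simple, a path whose last vertex has occurred
earlier in the list has length at least two. For some $n$ children the tuples
of last vertices agree, and their paths form a subdivided $r$-bundle.
\end{proof}

\begin{lemma}\label{lem:wall}
Let $r\in\{1,2\}$, and let $W$ be the wall of order $n$. If $G$ has an
$r$-bundle of order $2n^2$ as a topological minor, then $W$ is a topological
minor of $G^M$ for some tie system $M$. If $r=2$, then $W$ is also immersed in
$G$.
\end{lemma}

\begin{proof}
Fix a subdivided bundle in $G$. The \emph{last dart} of an $i$-th leg is its
dart at $x_i$. Note that $W$ has at most $2n^2$ vertices and at most $2n^2$
edges.

Let $r=2$. By K\H{o}nig's theorem, $W$ has a proper edge coloring with colors
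$0,1,2$. Identify the vertices of $W$ with distinct centers. For each edge
$uu'$ of color $i$, tie the last darts of the $i$-th legs of $u$ and $u'$. In
$G^M$ the two legs form a path from $u$ to $u'$, and these paths are internally
disjoint. In $G$ they are edge-disjoint trails, which gives the immersion.

Let $r=1$, and let $A_0,A_1$ be the color classes of the bipartite graph $W$.
Identify the edges of $W$ with distinct centers. For each $a\in A_i$, tie the
last darts of the $i$-th legs of all edges incident with $a$. The ties are the
branch vertices of a subdivision of $W$ in $G^M$.
\end{proof}

\begin{theorem}\label{thm:part}
Let $r\in\{1,2,\infty\}$.
\begin{enumerate}
\item[(a)] There are computable functions $f,g$ and an algorithm which, given an
$n$-vertex graph $G$, finds in time $f(\w_r(G))\cdot n$ a $(k,r)$-partition
with $k\le g(\w_r(G))$ and at most $n+1$ nodes.
\item[(b)] If $\w_r$ is unbounded on a class $\cC$, then all members of some
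obstruction family for $r$ are topological minors of graphs in $\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Run the algorithm of Proposition~\ref{prop:known}(b) with increasing
parameter until it succeeds, and apply Lemma~\ref{lem:conn}. By
Proposition~\ref{prop:known}(a), the width is bounded in terms of $\w_r(G)$. If
$r=\infty$, no node is bold. Otherwise the order of an $r$-bundle that is a
topological minor of $G$ is bounded in terms of $\w_r(G)$. This follows from
Proposition~\ref{prop:known}(e) for $r=1$, and from Lemma~\ref{lem:wall} and
Proposition~\ref{prop:known}(d) for $r=2$. Lemma~\ref{lem:bundle} now bounds
the number of bold children.

(b) If $\tpw$ is unbounded on $\cC$, use Proposition~\ref{prop:known}(c).
Otherwise $r\ne\infty$, and the graphs in $\cC$ have connected tree-partitions
of bounded width. A $(k,r)$-partition has adhesions at most $k^2$ and
$r$-torso-sizes at most $2k+1$, because the vertices that represent thin
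children are deleted from the torso. Since $\w_r$ is unbounded, so is the
number of bold children. Apply Lemma~\ref{lem:bundle}, noting that there are
finitely many shapes.
\end{proof}

\section{FPT Algorithms}\label{sec:alg}

We solve the following problem. Evaluating a sentence is the case $m=0$.

\problem{$\cL_r$-\textsc{Optimization}\\
\emph{Instance}: A formula $\varphi(U_1,\dots,U_m)$ of $\cL_r$, an $n$-vertex
network $G$, and weights $\omega_1,\dots,\omega_m\colon V\cup D\to\Z$.\\
\emph{Parameter}: $|\varphi|+\w_r(G)$.\\
\emph{Task}: Find sets $U_1,\dots,U_m$ that satisfy $\varphi$ and minimize
$\sum_i\sum_{x\in U_i}\omega_i(x)$, or report that no sets satisfy $\varphi$.}

The algorithm is a dynamic program over a $(k,r)$-partition. We define its data
table, carry out the inductive step, and then turn to satisfiability and to
applications. Throughout, atomic formulas use only the finitely many Presburger
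formulas $\alpha$ that occur in $\varphi$. A quantity is \emph{constant} if it
is bounded by a computable function of $\varphi$ and $k$, and the $O$-notation
hides such constants.

\subsection{Data Table and Termination}

The parts of a network that we handle may contain darts whose mate, or whose
vertex, has not been supplied yet.

\begin{definition}
Let $\Lambda$ be a finite set of names. A \emph{fragment} over $\Lambda$
consists of a finite set of vertices with data, a finite set of darts, a
partial map that places darts at vertices, a family of disjoint pairs of darts
(edges), a family of disjoint non-empty sets of darts (ties), and a set of
vertices and darts for each name in $\Lambda$. A dart is \emph{loose} if it
lies at no vertex.

A \emph{set move} adds one set under a new name. A \emph{tie move} adds any
number, possibly zero, of disjoint admissible ties, each consisting of free
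darts at a common vertex. In particular, it does not affect loose darts.
\end{definition}

Formulas are interpreted in fragments as in networks, with names as terms,
$\exists$ ranging over set moves and $\Diamond$ over tie moves. Let $\tp_0(F)$
be the set of atomic formulas over $\Lambda\cup\{\emptyset\}$ that hold in $F$,
and let
\[
\tp_{q+1}(F)=\bigl(\tp_0(F),\
\{\tp_q(F'): F\to F'\text{ is a set move}\},\
\{\tp_q(F'): F\to F'\text{ is a tie move}\}\bigr).
\]
The set move here uses a name reserved for level $q+1$. A \emph{$q$-type} over
$\Lambda$ is any object of this form, whether or not it comes from a fragment.
There are finitely many, and they can be listed. By induction on formulas, the
truth in $F$ of a formula in which $\exists$ and $\Diamond$ are nested at most
$q$ deep can be read off $\tp_q(F)$.

For a node $t$, let $G_t$ be the fragment formed by the vertices in $Y_t$, all
darts at these vertices and all edges of $G[Y_t]$. It has the labels and data
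of $G$ and no ties. Its at most $k^2$ darts that lie in no edge are its
\emph{ports}. We fix an order of the ports and name them by singleton sets
$P_1,P_2,\dots$; unused names among $P_1,\dots,P_{k^2}$ denote $\emptyset$.

\begin{definition}
Let $q$ be the nesting depth of $\varphi$. The \emph{table} of a fragment made
of elements of $G$ assigns to each $q$-type $\tau$ the least weight of sets
$U_1,\dots,U_m$ in the fragment that give it the type $\tau$, or $\infty$ if
there are no such sets. We write $\cD(t)$ for the table of $G_t$.
\end{definition}

If $t$ is the root then $G_t=G$, and the optimum is the least entry of $\cD(t)$
at a type that satisfies $\varphi$. Leaves need no separate initialization,
since the inductive step allows a node to have no children.

\subsection{Inductive Step}

We begin with the operations that handle a bounded number of children. The
following operations on fragments are \emph{elementary}:
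\begin{enumerate}
\item[(i)] the disjoint union $F\oplus F'$ of two fragments over the same names,
in which each name denotes the union of its two sets;
\item[(ii)] passing to a new set of names, each of which denotes an old named
set or $\emptyset$;
\item[(iii)] for two names $N,N'$, possibly equal, making $N\cup N'$ an edge (if
it consists of two darts that lie in no edge) or a tie (if it is a non-empty
set of free loose darts).
\end{enumerate}
The next lemma is the usual Feferman--Vaught argument; see~\cite{Mak04}.

\begin{lemma}\label{lem:fv}
The $q$-type of the result of an elementary operation can be computed from the
$q$-types of its arguments.
\end{lemma}

\begin{proof}
Let $q=0$. Every atomic formula asserts that a witness exists, and it holds in
$F\oplus F'$ if and only if it holds in $F$ or in $F'$. For (ii), substitute
the old terms. In (iii) no number $\#_v(Y)$ changes, because only loose darts
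are tied. The only change is that $\mathsf{edge}(X,Y)$, respectively
$\mathsf{tie}(X,Y)$, becomes true if $N\cup N'$ meets both $X$ and $Y$, and the
old type tells whether it does.

Now pass from $q$ to $q+1$. A move in $F\oplus F'$ is a pair of independent
moves of the same kind in $F$ and $F'$, and both kinds of move commute with
(ii) and (iii). So the last two components of the new type are obtained by
applying the function for $q$ to all members, or all pairs of members, of the
corresponding old components.
\end{proof}

Next we treat unboundedly many thin children. Let $d=r$ if $r\ne\infty$, and
let $d=k^2$ otherwise. Fix a number $h$ with $0\le h\le k$.

\begin{definition}
A \emph{petal} over $\Lambda$ is a fragment over
$\Lambda\cup\{H_1,\dots,H_h,E_1,\dots,E_d\}$ with two properties. The sets
$H_i$ are disjoint and their union is the set of loose darts. The sets $E_j$
are disjoint, have at most one element each, and their union is the set of free
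loose darts. These darts are the \emph{ends} of the petal.

A \emph{flower} over $\Lambda$ arises from the disjoint union of any number of
petals by adding vertices $v_1,\dots,v_h$ with data, called \emph{hubs},
placing the darts of $H_i$ at $v_i$, and forgetting the names $H_i$ and $E_j$.
Its \emph{pattern} $\pi\subseteq[h]\times\Lambda$ records which hubs belong to
which named sets.
\end{definition}

The following lemma is the core of the proof. It is the only place in this
section where the relation between $r$ and the admissible ties is used.

\begin{lemma}\label{lem:flower}
Given $q$, $\Lambda$, a pattern $\pi$ and a $q$-type $\tau$ over $\Lambda$, one
can compute a Presburger formula $\Phi_{\pi,\tau}(c,z)$ with the following
property. A flower with pattern $\pi$, hub data $c$ and exactly $z_\sigma$
petals of each $q$-type $\sigma$ has $q$-type $\tau$ if and only if
$\Phi_{\pi,\tau}(c,z)$ holds.
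\end{lemma}

\begin{proof}
We use induction on $q$, for all $\Lambda$ at once.

\emph{Atomic formulas.} An atomic formula holds in the flower if and only if it
holds in some petal or has a witness that involves a hub. The first alternative
says that $z_\sigma>0$ for some $0$-type $\sigma$ containing the formula.
Consider the second. It does not arise for $\mathsf{edge}$ and $\mathsf{tie}$,
and it is decided by $\pi$ for $X\not\subseteq Y$ and $X\cap Y\ne\emptyset$.
For $\mathsf{inc}(X,Y)$ it says that there are a hub $v_i\in Y$ and a type
$\sigma$ containing $X\cap H_i\neq\emptyset$ with $z_\sigma>0$. For
$\alpha[X;Y_1,\dots,Y_j]$ it says that $\alpha$ holds at a hub $v_i\in X$. This
is a Presburger condition on $c$ and $z$, because
\[
\#_{v_i}(Y)=\sum_\sigma z_\sigma\cdot
\bigl|\{j\in[d] : \sigma\text{ contains }E_j\cap H_i\ne\emptyset
\text{ and }E_j\cap Y\neq\emptyset\}\bigr|.
\]
For $q=0$ we take the conjunction of these conditions or their negations, as
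prescribed by $\tau$.

Now let $\tau$ be a $(q+1)$-type, and let $z$ count petals by $(q+1)$-type. The
number of petals of a given $0$-type is a sum of coordinates of $z$, so the
case $q=0$ deals with the first component of $\tau$. It remains to express, for
each $q$-type $\tau'$ and each kind of move, that some move of this kind gives
the flower the type $\tau'$. Then $\Phi_{\pi,\tau}$ is again a conjunction of
the resulting conditions or their negations.

For a fixed kind of move, introduce a variable $y_{\sigma\sigma'}$ for each
$(q+1)$-type $\sigma$ and each member $\sigma'$ of its component for that kind.
Write $z\Rightarrow z'$ if there are values $y_{\sigma\sigma'}\in\N$ with
\[
z_\sigma=\sum_{\sigma'}y_{\sigma\sigma'}\quad\text{for all }\sigma,
\qquad
z'_{\sigma'}=\sum_{\sigma}y_{\sigma\sigma'}\quad\text{for all }\sigma'.
\]
These $z'$ are exactly the count vectors of $q$-types that can be obtained by
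making one move of the given kind in every petal.

\emph{Set moves.} A set move in the flower consists of a set move in every
petal and an extension $\pi'$ of $\pi$ to the new name. The required formula is
\[
\exists z'\,\Bigl(z\Rightarrow z'\ \wedge\
\bigvee_{\pi'}\Phi_{\pi',\tau'}(c,z')\Bigr).
\]

\emph{Tie moves.} A tie move in the flower consists of a tie move in every
petal and a family of new ties at the hubs. Each tie at a hub is a set of ends
contained in one $H_i$. We add these ties one at a time, each by a \emph{join}:
replace the petals that meet the tie by their disjoint union, add the tie, and
rename the remaining ends. The result is again a petal. Indeed, for $r=2$ at
most two petals are involved and at most $2+2-2=2$ ends remain, and for $r=1$
no end remains. The flower of the new petals is the old flower with one more
tie.

We claim that the effect of joins on count vectors is described by a computable
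finite set of merging rules. The type of a petal tells which $E_j$ are
non-empty and in which $H_i$ they lie, so it determines which joins are
possible.
\begin{itemize}
\item For $r=\infty$ there are no joins, and we take no rules.
\item For $r=2$, a join involves the two ends of one petal, or one end of each
of two petals. It is a fixed sequence of elementary operations. By
Lemma~\ref{lem:fv}, the type $\rho$ of the result can be computed from the
types of the petals and the indices of the ends. We take the rule
$\sigma\to\rho$ or $\sigma+\sigma'\to\rho$ for each such choice.
\item For $r=1$, a join may involve any number of petals. We use an auxiliary
symbol $[i,\sigma]$ for a disjoint union of petals that has type $\sigma$ and
whose ends, which form the set $E_1\subseteq H_i$, are about to be tied. The
rules are $\sigma\to[i,\sigma]$ whenever $\sigma$ has an end in $H_i$, and
\[
[i,\sigma]+[i,\sigma']\to[i,\sigma\oplus\sigma'],\qquad [i,\sigma]\to\hat\sigma.
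\]
Here $\sigma\oplus\sigma'$ is the type of the disjoint union, and $\hat\sigma$
is the type obtained by making $E_1$ a tie and then letting $E_1$ denote
$\emptyset$. Both are given by Lemma~\ref{lem:fv}.
\end{itemize}
Every join is simulated by these rules. Conversely, every rule can be carried
out on any fragments represented by its left side. So the count vectors that
can be obtained from $z'$ by joins are exactly the vectors $z''$ without
auxiliary symbols such that $z'\to^*z''$. This proves the claim. The required
formula is
\[
\exists z'\,\exists z''\,\bigl(z\Rightarrow z'\ \wedge\ z'\to^*z''\ \wedge\
\Phi_{\pi,\tau'}(c,z'')\bigr),
\]
where $z'$ and $z''$ are zero on auxiliary symbols. It is a Presburger formula
by Lemma~\ref{lem:parikh}.
\end{proof}

In the presence of weights, each petal has a price for each of its types, and
we must solve the following problem. Here $\Phi(c,z)$ is a fixed Presburger
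formula in which $z$ is indexed by a finite set $\Sigma$.

\problem{$\Phi$-\textsc{Selection}\\
\emph{Instance}: An integer vector $c$, and costs
$\cost_i(\sigma)\in\Z\cup\{\infty\}$ for $i\in[n]$ and $\sigma\in\Sigma$.\\
\emph{Task}: Among the maps $s\colon[n]\to\Sigma$ whose count vector
$z(s)=(|s^{-1}(\sigma)|)_{\sigma\in\Sigma}$ satisfies $\Phi(c,z(s))$, find one
that minimizes $\sum_i\cost_i(s(i))$, or report that none has finite cost.}

This is close to combinatorial $n$-fold integer programming, and the exchange
argument below is the Graver basis argument from that area~\cite{HOR13,KKM20}.

\begin{lemma}\label{lem:select}
$\Phi$-\textsc{Selection} can be solved in time $O((n+1)\log(n+2))$, with a
constant that is computable from $\Phi$.
\end{lemma}

\begin{proof}
Let $B$ be the sum of the absolute values of the finite costs, and replace
$\infty$ by $2B+1$. A map had finite cost if and only if its cost is now at
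most $B$. By quantifier elimination, for the given $c$ the condition
$\Phi(c,z)$ is a disjunction of constantly many systems
\[
Az\le b,\qquad z\equiv a\pmod \mu,
\]
where $A$, $a$ and $\mu$ come from a finite list that depends only on $\Phi$,
and $b$ is computed from $c$. We treat each system separately, and we call a
map \emph{feasible} if its count vector satisfies the system.

We first find some feasible map $s_0$, if there is one. To do so, fix the
coordinates of its count vector one by one. For each coordinate try the values
$0,\dots,n$, and test with a fixed Presburger formula whether the choices made
so far extend to a non-negative solution with sum $n$. This takes $O(n+1)$
steps.

Let $\mathcal S_j$ be the set of feasible maps that agree with $s_0$ on
$\{j+1,\dots,n\}$. We compute a cheapest member of $\mathcal S_j$ for
$j=0,1,\dots,n$ in turn.

\emph{Claim. There is a constant $R$ such that, if $s$ is cheapest in
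$\mathcal S_{j-1}$, then some cheapest member of $\mathcal S_j$ differs from
$s$ on at most $R$ items.}

Choose a cheapest $s'\in\mathcal S_j$ that differs from $s$ on as few items as
possible. For $\sigma\ne\rho$, let $y_{\sigma\rho}$ be the number of items $i$
with $s(i)=\sigma$ and $s'(i)=\rho$. Then $z(s')-z(s)$ equals
$\Delta(y)=\sum y_{\sigma\rho}(e_\rho-e_\sigma)$, where the $e_\sigma$ are the
unit vectors. We can write
\begin{equation}\label{eq:cone}
A\Delta(y)=u^+-u^-,\qquad \Delta(y)=\mu\,(v^+-v^-)
\end{equation}
with non-negative integer vectors, where $u^+$ and $u^-$ have disjoint
supports. Regard~\eqref{eq:cone} as a homogeneous system in
$(y,u^+,u^-,v^+,v^-)$. It has finitely many minimal non-zero solutions over
$\N$, and their coordinate sums have a computable bound $R$ that depends only
on $A$ and $\mu$~\cite{Pot91}. Our solution is a sum of minimal ones. Divide
the items on which $s$ and $s'$ differ into groups according to the $y$-parts
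of the summands. Each group has at most $R$ items.

Switching any collection of groups from $s$ to $s'$ gives a feasible map.
Indeed, the congruences are preserved, and the new value of $Az$ is at most
$Az(s)+u^+$, which is the coordinatewise maximum of $Az(s)$ and $Az(s')$.
Suppose that a non-empty group avoids item $j$. Switching this group alone
gives a member of $\mathcal S_{j-1}$, so it changes the cost by some
$\delta\ge0$. Switching all the other groups gives a member of $\mathcal S_j$
that costs $\delta$ less than $s'$ and is closer to $s$. This contradicts the
choice of $s'$. So there is at most one non-empty group, and the claim follows.

For each pair $\sigma\ne\rho$, keep the items $i\le j$ with $s(i)=\sigma$ in a
balanced search tree, ordered by $\cost_i(\rho)-\cost_i(\sigma)$. Suppose that
$s'$ switches an item from $\sigma$ to $\rho$ that is not among the first $R$
in this tree. Then one of the first $R$ is not switched at all, and we may
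switch it instead. This preserves the count vector and does not increase the
cost. Hence only constantly many candidates for $s'$ have to be examined, and
the step from $j-1$ to $j$ takes constantly many operations on the search
trees.
\end{proof}

\begin{lemma}\label{lem:join}
Let $t$ be a node with $n_t$ children. From the tables of its children,
$\cD(t)$ can be computed in time $O((n_t+1)\log(n_t+2))$, and in time
$O(n_t+1)$ if $m=0$.
\end{lemma}

\begin{proof}
Weights add up under disjoint union. So by Lemma~\ref{lem:fv}, an elementary
operation that preserves the names $U_1,\dots,U_m$ can be applied to tables in
constant time.

Form a flower $F_t$ whose hubs are the vertices of $X_t$. It has two kinds of
petal. For each thin child $t'$, take $G_{t'}$, add the mates of its at most
$d$ ports as ends, and add the corresponding edges. These mates lie at vertices
of $X_t$, which determines the sets $H_i$. The port names of $G_{t'}$ are then
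reset to $\emptyset$. The table of this petal is obtained by elementary
operations from $\cD(t')$ and the table of a fragment with at most $d$ darts
and no vertices, which is found by brute force.

Every other dart at a vertex of $X_t$ forms a petal by itself and receives a
temporary name of its own. Such a dart belongs to an edge inside $X_t$, to an
edge to the parent, or to an edge to a bold child. So there are at most
$2k^2+k^3$ of them.

A choice of $U_1,\dots,U_m$ in $F_t$ consists of a choice on the hubs, which
determines the pattern $\pi$, and independent choices in the petals. By
Lemma~\ref{lem:flower}, the entry of $\tau$ in the table of $F_t$ is the
minimum, over the choices on the hubs, of their weight plus the optimum of
$\Phi_{\pi,\tau}$-\textsc{Selection}. The items are the petals and the costs
are their tables. Lemma~\ref{lem:select} solves these constantly many
instances. If $m=0$, then each petal has just one type, and it suffices to
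count the types and evaluate the formulas $\Phi_{\pi,\tau}$.

Finally, $G_t$ arises from $F_t$ and the fragments of the at most $k$ bold
children by constantly many elementary operations. Give all their ports
distinct names, take the disjoint union, add the missing edges, and rename the
remaining ports.
\end{proof}

\begin{theorem}\label{thm:alg}
Let $r\in\{1,2,\infty\}$. There is a computable function $f$ such that
$\cL_r$-\textsc{Optimization} can be solved in time
$f(|\varphi|+\w_r(G))\cdot n\log n$, and sentences of $\cL_r$ can be evaluated
in time $f(|\varphi|+\w_r(G))\cdot n$.
\end{theorem}

\begin{proof}
Find a $(k,r)$-partition by Theorem~\ref{thm:part}(a). The functions of
Lemma~\ref{lem:fv} and the formulas of Lemma~\ref{lem:flower} depend only on
$\varphi$ and $k$, and we compute them once. Apply Lemma~\ref{lem:join} from
the leaves upward. Since $\sum_t(n_t+1)\le2n+1$, this takes the stated time.
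The table at the root gives the optimum, and optimal sets are recovered by
tracing back the minimizing choices.
\end{proof}

\subsection{Satisfiability}

Let $\cK_{k,r}$ be the class of graphs that have a $(k,r)$-partition. By
Theorem~\ref{thm:part}(a), every class of bounded $\w_r$ is contained in some
$\cK_{k,r}$.

\begin{theorem}\label{thm:dec}
Given $k$ and a sentence $\varphi$ of $\cL_r$, one can decide whether $\varphi$
is satisfiable on $\cK_{k,r}$.
\end{theorem}

\begin{proof}
We define sets $\mathcal P_0\subseteq\mathcal P_1\subseteq\cdots$ of fragments,
called \emph{pieces}. Let $\mathcal P_0=\emptyset$. A piece in
$\mathcal P_{i+1}$ is built as follows. Take at most $k$ new vertices with
arbitrary data, and any number of pieces from $\mathcal P_i$, at most $k$ of
which are \emph{bold}, that is, have more than $r$ ports. Join each of their
ports by an edge to a new dart at a new vertex. Add at most $k^2$ edges among
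the new vertices and at most $k^2$ named ports at them, and label the new
elements arbitrarily. The networks on graphs in $\cK_{k,r}$ are exactly the
pieces without ports, loops and parallel edges. These conditions are
expressible, and we add them to $\varphi$.

Let $q$ be the nesting depth of the resulting sentence, and let $R_i$ be the
set of $q$-types of the pieces in $\mathcal P_i$. We show that $R_{i+1}$ can be
computed from $R_i$ alone. Decompose a piece in $\mathcal P_{i+1}$ as in
Lemma~\ref{lem:join}. There are finitely many choices for the number of hubs,
their pattern $\pi$, the one-dart petals, the types in $R_i$ of the bold
pieces, and the final elementary operations. For a fixed choice, the type of
the piece is determined by the type $\tau$ of its flower. By
Lemma~\ref{lem:fv} we can compute the set $S$ of types of the petals that arise
from pieces in $\mathcal P_i$ that are not bold. Each of them is available in
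any number. So if $z^0$ counts the one-dart petals, then $\tau$ occurs if and
only if $\Phi_{\pi,\tau}(c,z^0+z)$ holds for some $c$ and some $z\ge0$
supported on $S$. This is a Presburger sentence.

The sets $R_i$ increase within a finite set, and they are constant from the
first $i$ with $R_{i+1}=R_i$. We check whether this last set contains a type
that satisfies $\varphi$.
\end{proof}

The graphs of tree-cut width at most $k$ are closed under
immersions~\cite{Wol15}, so they are described by finitely many excluded
immersions~\cite{RS10} and hence by an $\MSO$ sentence. For each $k$,
satisfiability of LMSO is therefore decidable on precisely this class as well.

\subsection{Applications}\label{sub:apps}

The first four problems below were known to be FPT for tree-cut
width~\cite{GKS22,GKO21}, and the second also for
tree-partition-width~\cite{BCW22}, each by an algorithm of its own.

\begin{corollary}
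\textsc{Capacitated Vertex Cover}, \textsc{Capacitated Dominating Set},
\textsc{Imbalance}, \textsc{Bounded-Degree Vertex Deletion} and \textsc{Target
Set Selection} can be solved in time $f(\tpw(G))\cdot n\log n$ for a computable
function $f$.
\end{corollary}

\begin{proof}
Let $c(v)$ be the capacity, degree bound or threshold of $v$. An orientation is
a set that contains exactly one dart of each edge. Each problem asks for a
smallest set $U$ with one of the following AMSO properties.
\begin{itemize}
\item \textsc{Capacitated Vertex Cover}: $U\subseteq V$, and there is an
orientation $O$, all of whose darts lie at vertices of $U$, with
$\#_v(O)\le c(v)$ for all $v$.
\item \textsc{Capacitated Dominating Set}: $U\subseteq V$, and there is a set
$O$ of darts at vertices of $U$ such that $\#_v(O)\le c(v)$ for all $v$ and
every vertex outside $U$ has a dart with its mate in $O$.
\item \textsc{Imbalance}: $U\subseteq D$, and there is an acyclic orientation
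$O$ with $\#_v(U)=|2\#_v(O)-\#_v(D)|$ for all $v$.
\item \textsc{Bounded-Degree Vertex Deletion}: $U\subseteq V$, and every
$v\notin U$ has at most $c(v)$ darts whose mates lie at vertices outside $U$.
\item \textsc{Target Set Selection}: $U\subseteq V$, and for every $Y$ with
$U\subseteq Y\subsetneq V$, some $v\notin Y$ has at least $c(v)$ darts whose
mates lie at vertices of $Y$. \qedhere
\end{itemize}
\end{proof}

The next corollary uses liftings. It covers, among others, edge-disjoint
packings of cycles, of odd cycles and of induced cycles, and decompositions
into the least number of paths or cycles. The number of paths and cycles is not
a parameter.

\begin{corollary}
Let $\psi$ be an $\MSO$ formula with one free edge-set variable. Call a path or
cycle of $G$ \emph{good} if its edge set is non-empty and satisfies $\psi$ in
$G$. In time $f(|\psi|+\tcw(G))\cdot n\log n$ one can compute the largest
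number of edge-disjoint good paths and cycles, and the least number of them
that partition $E$.
\end{corollary}

\begin{proof}
Given a tie system, call a minimal non-empty set of darts that is closed under
mates and ties a \emph{trail}. Trails are definable and pairwise disjoint.
Conversely, any edge-disjoint paths and cycles become trails when their
consecutive darts are tied. Let $\theta(U)$ say that $U\subseteq D$, that no
trail contains two members of $U$, and that each trail meeting $U$ is a good
path or cycle. For packing, maximize $|U|$ subject to $\Diamond\theta(U)$. For
partitioning, add to $\theta$ that every trail meets $U$, and minimize $|U|$.
\end{proof}

\section{Lower Bounds}\label{sec:hard}

We show that $\cL_r$ defines large grids in every obstruction family for $r$.
The \emph{$n$-grid} is the set $[n]^2$ with its two successor relations. A
\emph{scheme} consists of formulas $\mathsf{right}(x,y)$ and
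$\mathsf{up}(x,y)$, without $\Diamond$, that have further free variables called
\emph{parameters}. One parameter is called $U$. For a tie system and values of
the parameters, the scheme \emph{defines} the structure
$(U,\mathsf{right},\mathsf{up})$.

\begin{lemma}\label{lem:grid}
For each obstruction family for $r$ there are a scheme and a polynomial $p$
such that the following holds for all $n\ge2$. If $G$ has the member of order
$p(n)$ as a topological minor, then the scheme defines the $n$-grid in $G$ for
some tie system and some values of the parameters. If $G$ is this member
itself, then these choices and the isomorphism with $[n]^2$ can be computed in
polynomial time. The tie system is empty unless the family consists of bundles.
\end{lemma}

\begin{proof}
\emph{Walls and bundles.} Let $p(n)=8n^2$. Take $M=\emptyset$ for walls, and
take $M$ from Lemma~\ref{lem:wall} for bundles. Then $G^M$ contains a
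subdivision of the wall of order $2n$, so it has an $n\times n$ grid minor. Let
$F$ be the union of spanning trees of the branch sets, and let $U$ contain one
dart at each branch set. For each horizontal edge of the grid, choose an edge
of $G^M$ between the two branch sets, and put its dart at the left one into a
set $R$.

Two darts lie at the same vertex of $G^M$ if and only if they are in the same
tie, or are free and at the same vertex of $G$. This is definable. Hence so is
the relation $x\sim y$ which says that the darts $x$ and $y$ lie at vertices of
$G^M$ that are connected by edges of $F$. Let $\mathsf{right}(x,y)$ say that
some dart $x'\in R$ with mate $y'$ satisfies $x'\sim x$ and $y'\sim y$. Define
$\mathsf{up}$ in the same way from the vertical edges.

\emph{Fans, thick stars and thick paths.} Let $p(n)=2n^3$ and $M=\emptyset$. We
claim that $G$ has disjoint connected subgraphs $C_1,\dots,C_{n^2}$ and sets
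$W_j\subseteq V(C_j)$ of size $n$ whose union $W$ is \emph{linked}: any two
disjoint subsets of $W$ of equal size can be matched to each other by
edge-disjoint paths of $G$. This property passes to subdivisions and to
supergraphs, so we verify it in the three graphs themselves.

In the fan, take disjoint $n$-vertex subpaths of the path, and route through
the apex. In the thick star, let $C_j$ consist of the $j$-th leaf of the
original star and a set $W_j$ of $n$ of its neighbors, and route through the
center. In the thick path with original vertices $b_0,b_1,\dots$, let $C_j$
consist of $b_j$ and a set $W_j$ of $n$ common neighbors of $b_{j-1}$ and
$b_j$. Each vertex of $W_j$ has its own edge to $b_j$. The vertices outside $W$
provide $n^3$ edge-disjoint paths through all the $b_j$, enough for each pair
to have one. This proves the claim.

For vertex sets $P,Q$, let $\eq(P,Q)$ say that there is a set $O$ of darts,
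with set of mates $I$, such that
\begin{equation}\label{eq:flow}
\#_v(O)-\#_v(I)=\mathbf 1_P(v)-\mathbf 1_Q(v)\qquad\text{for all }v\in V.
\end{equation}
This is expressible by distinguishing the four cases for the membership of $v$
in $P$ and $Q$. Summing~\eqref{eq:flow} over $v$ shows that $\eq(P,Q)$ implies
$|P|=|Q|$. Conversely, let $P,Q\subseteq W$ have equal size. Match
$P\setminus Q$ to $Q\setminus P$ by edge-disjoint paths, and let $O$ contain
the first dart of each of their edges. Then~\eqref{eq:flow} holds. So on
subsets of $W$, the formula $\eq$ expresses equality of size.

Now index the subgraphs by the pairs $(a,b)\in[n]^2$. Choose $A,B\subseteq W$
with $|A\cap W_{(a,b)}|=a$ and $|B\cap W_{(a,b)}|=b$. Let $F$ be the set of all
edges of the subgraphs, and let $U$ contain one vertex of each. For $x\in U$,
the parts $A_x$ and $B_x$ of $A$ and $B$ in the component of $(V,F)$ containing
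$x$ are definable. Let $\mathsf{right}(x,y)$ say that $\eq(B_x,B_y)$ holds and
that $\eq(A_x,A_y\setminus\{v\})$ holds for some $v\in A_y$. Define
$\mathsf{up}$ by exchanging $A$ and $B$. Then $x\mapsto(|A_x|,|B_x|)$ is an
isomorphism onto the $n$-grid.

In a member of the family itself, all the choices above are explicit.
\end{proof}

We use two standard facts; see~\cite{CE12}. Among finite structures with two
binary relations, the grids are definable in monadic second-order logic. On a
grid, a monadic second-order sentence can say that the cells can be filled with
the space-time diagram of an accepting run of a given nondeterministic Turing
machine, on an input that is marked in the first row.

\begin{theorem}\label{thm:undec}
If $\w_r$ is unbounded on a class $\cC$, then satisfiability of $\cL_r$ on
$\cC$ is undecidable, even for sentences without labels and data.
\end{theorem}

\begin{proof}
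Take the family given by Theorem~\ref{thm:part}(b) and its scheme. For a Turing
machine $N$, consider the sentence $\Diamond\exists\bar Z\,\theta_N$. Here
$\bar Z$ is the tuple of parameters, and $\theta_N$ says that the structure
defined by the scheme is a grid and holds an accepting run of $N$ on the empty
input. If the sentence is true in some graph, then $N$ accepts. If $N$ accepts,
then the run fits into some grid, and by Lemma~\ref{lem:grid} the sentence is
true in a graph of $\cC$.
\end{proof}

For evaluation we use unary languages, as Courcelle, Makowsky and
Rotics~\cite{CMR00} did for $\MSO$ on cliques. NP-hardness cannot be expected
for bundles, because with a fixed number of labels there are only polynomially
many non-isomorphic labelings of $K_{3,n}$.

\begin{theorem}\label{thm:hard}
Let $\cC$ be closed under topological minors.
\begin{enumerate}
\item[(a)] If $\w_r$ is unbounded on $\cC$ and $\mathsf{E}\ne\mathsf{NE}$, then
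some sentence of $\cL_r$ cannot be evaluated in polynomial time on labeled
graphs from $\cC$.
\item[(b)] If $\tpw$ is unbounded on $\cC$, then evaluating some sentence of
AMSO is NP-hard on labeled graphs from $\cC$. This applies in particular if
$\cC$ is closed under immersions and has unbounded tree-cut width.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{thm:part}(b), $\cC$ contains a whole obstruction family.
Let $L\subseteq\{1\}^*$ belong to $\mathsf{NP}\setminus\mathsf{P}$. Choose a
nondeterministic machine $N$ for $L$ and an exponent $e$ such that the runs of
$N$ on $1^n$ fit into the $n^e$-grid for all $n\ge2$. We use one label $S$ and
the sentence $\Diamond\exists\bar Z\,\theta$. Here $\theta$ says that the
scheme defines a grid, that $S$ is an initial segment of its first row, and
that the grid holds an accepting run of $N$ on the input that has a $1$ in
exactly the cells of $S$.

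Given $1^n$, construct the member $G$ of order $p(n^e)$. Let $S$ consist of the
first $n$ cells in the first row of the grid provided by Lemma~\ref{lem:grid}.
This takes polynomial time. If $1^n\in L$, then this grid shows that the
sentence holds. If the sentence holds, through whatever grid, then $N$ accepts
$1^{|S|}=1^n$. Polynomial-time evaluation would therefore put $L$ in
$\mathsf P$.

(b) Now $\cC$ contains an obstruction family for $\infty$, so no ties are
needed. We supply the parameters as labels, which fixes the grid. With further
labels we write an instance of \textsc{Sat} into its first row. The sentence
says that the grid holds an accepting run of a fixed machine for \textsc{Sat}.
Finally, an immersion-closed class of unbounded tree-cut width contains all
walls by Proposition~\ref{prop:known}(d), and walls have unbounded treewidth
and hence unbounded tree-partition-width.
\end{proof}

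For fixed-parameter tractability, tree-partition-width is the boundary already
for a small part of AMSO. A \emph{flow sentence} has the form
$\exists\bar Z\,(\psi\wedge\chi)$, where $\psi$ is in $\MSO$ and $\chi$ is a
conjunction of conservation laws~\eqref{eq:flow} on sets from $\bar Z$.

\begin{theorem}
Let $\cC$ be closed under topological minors. Evaluating flow sentences on
labeled graphs from $\cC$, parameterized by the length of the sentence, is FPT
if $\tpw$ is bounded on $\cC$ and W[1]-hard otherwise.
\end{theorem}

\begin{proof}
The first case follows from Theorem~\ref{thm:alg}. In the second, $\cC$
contains an obstruction family for $\infty$. If it is the family of walls, then
the NP-hard sentence of Theorem~\ref{thm:hard}(b) is already in $\MSO$.

Otherwise we reduce from \textsc{Clique}. Let $H$ be a graph on $[n]$ and let
$k\ge2$. Take the member of order $2n^3$ with the sets $A,B,F,U$ of
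Lemma~\ref{lem:grid} as labels, and let a further label $U'\subseteq U$ mark
the cells $(a,b)$ with $ab\in E(H)$. The sentence asks for elements
$x_{ij}\in U'$, for all distinct $i,j\in[k]$, such that
$\eq(A_{x_{ij}},A_{x_{ij'}})$ and $\eq(B_{x_{ij}},A_{x_{ji}})$ hold whenever
$j,j'\neq i$. All the sets involved can be quantified existentially at the
front, so this is a flow sentence, and its length depends only on $k$. It says
that there are $a_1,\dots,a_k\in[n]$ such that each $x_{ij}$ is the cell
$(a_i,a_j)$. This means that $H$ has a clique of size $k$.
\end{proof}

\section{Concluding Notes}

Tree-cut width stands in the same relation to LMSO as treewidth does to $\MSO$,
and its two neighboring parameters correspond to a weaker and a stronger way of
taking vertices apart (Table~\ref{tab:overview}). This separates two reasons
why decompositions along edge cuts are useful. Capacities and degree
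constraints need only bounded tree-partition-width. Quantification over
edge-disjoint routings needs bounded tree-cut width.

Some limits are inherent. Each dart may be tied only once, since otherwise
three pairings of the darts at the center of a star would encode an arbitrary
wall. A formula sees only boundedly many labels and integers at a vertex, which
is consistent with the hardness of \textsc{List Coloring} and \textsc{Boolean
CSP}~\cite{GKS22}. As in Courcelle's theorem, the function $f$ cannot be
elementary unless $\mathsf P=\mathsf{NP}$~\cite{FG04}, so algorithms for
individual problems keep their value.

We close with three questions. Can the factor $\log n$ in
Theorem~\ref{thm:alg} be removed? Does Theorem~\ref{thm:hard} have a
quantitative version for classes closed only under subgraphs, as Kreutzer and
Tazari~\cite{KT10} obtained for treewidth? Is there a logic with unbounded
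alphabets that is tractable for slim tree-cut width and expresses
\textsc{List Coloring}?

\end{document}
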